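# How many scalars and phantoms source a plane symmetric solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Noh found that their static plane symmetric source of Taub space is neither a single scalar nor a single phantom, and suggested a phantom with dust and photons. In this letter the question is settled for any number of canonical fields, with an arbitrary potential and no symmetry imposed on the fields. The slab is sourced by $n_+$ scalars and $n_-$ phantoms if and only if $(n_+,n_-)$ is componentwise at least $(1,2)$, $(4,1)$ or $(0,5)$. This follows from a classification of all static plane symmetric perfect fluids with $\rho+p\ne0$. Smooth, geodesically complete sources of Taub space are also constructed. Without symmetry the optimal number is nine: eight scalars and one phantom locally source every analytic metric, and eight fields of any signs fail for a generic one.

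## I. Introduction

A class of static plane symmetric perfect fluid solutions was found by Zhang, Noh and Zhu [1]. One member is a slab that joins the Taub vacuum [2] without a surface layer. Its matter is exotic, as the known restrictions on sources of this vacuum require [2–4].

Zhang and Noh [5] asked what this matter is. Assuming static fields, they excluded one scalar and one phantom, and they proposed a phantom accompanied by dust and photons. We shall see that this proposal does not solve all the Einstein equations.

Related inverse problems have been studied since. Krongos and Torre [6] characterized the metrics sourced by one scalar. Two scalars realize spherically symmetric metrics [7], and four realize arbitrary metrics [8], provided the kinetic matrix is a freely chosen function of the fields. We keep the kinetic terms canonical, so that only the potential is free. The number of scalars and of phantoms is then a real constraint, and we determine it exactly. To our knowledge these numbers have not been found before.

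Several tools are borrowed. Building a potential around an isometrically embedded image is an idea used by Tao [9] for flows and wave equations. Complex scalars have been used to approximate fluids [10], scalars linear in the planar coordinates appear in [11], and compactly supported complex fields with nonsmooth potentials appear in [12]. Section VII adapts the Janet–Cartan method [13]. The saving of one dimension there is analogous to that for conformal embeddings [14].

Section II recalls the solution, and Section III uses its geodesics to examine dust and photons. Section IV constructs three exact sources, and Section V proves that they are optimal. Section VI treats regular sources of Taub space, and Section VII drops the symmetry. We conclude in Section VIII.

## II. The solution

We set $8\pi G=1$. A static plane symmetric metric reads

$$g=-N(z)^2dt^2+dz^2+B(z)^2(dx^2+dy^2),\qquad N,B>0. \tag{1}$$

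Let $\rho,p_z,p_\perp$ be its density and pressures, and put $\mu=\rho+p_\perp$, $\Delta=p_z-p_\perp$ and $V_0=(\rho-p_z)/2$. Then

$$\mathrm{Ric}=\mu N^2dt^2+\Delta\,dz^2+V_0\,g, \tag{2}$$

$$\mu=\frac{[NB^2(\ln (N/B))']'}{NB^2},\qquad V_0=-\frac{(NBB')'}{NB^2},\qquad p_z=\frac{B'}{B}\Big(\frac{B'}{B}+\frac{2N'}{N}\Big). \tag{3}$$

A perfect fluid has $\Delta=0$. With $w=be^{az}$ and $ab\neq0$, the solution of [1,5] is

$$N=\frac wb,\quad B=\frac{we^{w}}b,\quad \Delta=0,\quad \mu=-2a^2w(w+2),\quad V_0=-a^2(3+6w+2w^2). \tag{4}$$

The *slab* that matches Taub space is $0\le z\le z_0$, with $az_0=-1/3$ and $b=-3e^{1/3}$. There $a<0$, $w\le-3$ and $\mu<0$.

Our matter has the Lagrangian $-\frac12\eta_{IJ}\nabla\phi^I\nabla\phi^J-V(\phi)$. The constant diagonal matrix $\eta$ has $n_+$ entries $+1$ (scalars) and $n_-$ entries $-1$ (phantoms). A dot denotes contraction with $\eta$. The field equations are

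$$\mathrm{Ric}=d\phi\cdot d\phi+V(\phi)\,g,\qquad \Box\phi^I=\eta^{IJ}\partial_JV. \tag{5}$$

We say that $(n_+,n_-)$ *sources* $g$ on an open set if (5) holds there for some smooth fields and some smooth potential defined near their range. Constant fields can always be added, so any componentwise larger pair then sources $g$ too.

For the metric (1), write $V(\phi)=V_0-\lambda$. The Einstein equation becomes

$$d\phi\cdot d\phi=(\mu-\lambda)N^2dt^2+(\Delta+\lambda)dz^2+\lambda B^2(dx^2+dy^2). \tag{6}$$

Both $\phi$ and $\lambda$ may depend on all four coordinates.

## III. Geodesics

A causal geodesic with energy $E$, transverse momentum $P_\perp$ and rest mass $m_0$ obeys

$$\dot z^2=\frac{E^2}{N^2}-\frac{P_\perp^2}{B^2}-m_0^2,\qquad \ddot z=-\frac{E^2N'}{N^3}+\frac{P_\perp^2B'}{B^3}. \tag{7}$$

In the slab $N'=aN<0$ and $B'=a(1+w)B>0$. Thus $\ddot z$ has a positive lower bound along each such geodesic, and the slab retains neither free particles nor free photons.

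The proposal of [5] has a second difficulty. Its phantom contains the term $-aD(x+y)$ and therefore carries the stress $T_{xy}=-a^2D^2$. Isotropic matter at rest cannot cancel this stress, while the Einstein tensor of (1) is diagonal. We therefore look for sources in which every component satisfies its own field equation.

## IV. Three exact sources

First we show how to obtain the potential.

**Lemma.** *Suppose $\mathrm{Ric}=d\phi\cdot d\phi+v\,g$, where $d\phi$ has constant rank, and $v$ and $W=\Box\phi$ are constant on the fibres of $\phi$. Then locally there is a smooth $V$ for which (5) holds.*

*Proof.* The contracted Bianchi identity gives

$$W\cdot d\phi=dv. \tag{8}$$

Locally the image of $\phi$ is a submanifold, on which $v$ and $W$ are functions. Write nearby points as $q+X$, with $q$ on the image and $X$ in a fixed transverse subspace. Set $V(q+X)=v(q)+W(q)\cdot X$. On the image $V=v$, and (8) gives $\partial_IV=\eta_{IJ}W^J$. ∎

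In the following models $V$ is explicit. Each has a field $\chi(z)$ with $\chi'\ne0$, a multiplet $\Phi$ with $\Box\Phi=M(z)\Phi$ and $\Phi\cdot\Phi=Z(z)$, and possibly some fields with $\Box\phi=0$. Expressing $z$ through $\chi$, we take

$$V=V_0-\lambda+\tfrac12M\,(\Phi\cdot\Phi-Z). \tag{9}$$

The equations for all fields other than $\chi$ hold by inspection. The equation for $\chi$ then follows from (6) and (8).

**One scalar and two phantoms.** Let $\Delta=0$, $\mu<0$ and $(\mu N^2)'\neq0$. Take $\lambda=0$, a complex phantom $\Phi=\Psi$ and a scalar $\chi$, with

$$\Psi=\chi e^{i\omega t},\qquad \chi=N\sqrt{-\mu}/\omega. \tag{10}$$

The fields lie on a null cone of field space, so their $z$ gradients cancel:

$$d\chi^2-|d\Psi|^2=-\omega^2\chi^2dt^2=\mu N^2dt^2.$$

This is (6), and $M=\Box\chi/\chi+\omega^2/N^2$. For the slab, choose $\omega=\sqrt2\,|a/b|$. Then $\chi^2=w^3(w+2)$, which is monotone for $w<-2$, and

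$$V=-a^2(3+6w+2w^2)+\frac{a^2}2\left[\frac2{w^2}+\frac{w+(w+3)(2w+3)^2}{(w+2)^2}\right](\chi^2-|\Psi|^2), \tag{11}$$

with $w=w(\chi)$.

**Four scalars and one phantom.** Now let (1) be arbitrary, on a compact interval of $z$. Take $\lambda=c^2/B^2$, with $c$ so large that $\lambda>\mu$ and $\lambda>-\Delta$. With $\psi$ the phantom, set

$$\phi_1=cx,\qquad\phi_2=cy,\qquad\Phi=(\phi_3,\psi)=S\,(\cosh\kappa t,\ \sinh\kappa t),$$

$$S=\frac{N\sqrt{\lambda-\mu}}{\kappa},\qquad \chi'^2=\lambda+\Delta-S'^2. \tag{12}$$

For large $\kappa$ the last expression is positive. Since $d\Phi\cdot d\Phi=S'^2dz^2-\kappa^2S^2dt^2$, equation (6) holds. Here $M=\Box S/S-\kappa^2/N^2$.

**Five phantoms.** Let $\Delta=0$ and $\mu<0$ on a compact interval. Take $\lambda=\mu$, put $F=B\sqrt{|\mu|}$, and set

$$\Phi=\frac Fk\,(e^{ikx},e^{iky}),\qquad \chi'^2=|\mu|-\frac{2F'^2}{k^2}. \tag{13}$$

For large $k$ the last expression is positive. Then $d\phi\cdot d\phi=-|\mu|dz^2-F^2(dx^2+dy^2)$, which is (6). Here $M=\Box F/F-k^2/B^2$.

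Each of the three models sources the whole slab. Reversing all kinetic signs and the sign of $\lambda$ gives the corresponding models for a perfect fluid with $\mu>0$.

## V. The number of fields

Next we prove that no further field content works, apart from five explicit families of metrics. Let $m$ count the fields whose kinetic sign equals the sign of $\mu$, and let $n$ count the others. Thus $(m,n)=(n_-,n_+)$ when $\mu<0$. Define $\zeta$ by $d\zeta=dz/B$.

**Theorem 1.** *Let (1) be a perfect fluid with $\mu\neq0$ on an interval. The fields source it on some nonempty open set if and only if*

$$(m,n)\ge(2,1),\qquad (m,n)\ge(1,4)\qquad\text{or}\qquad (m,n)\ge(5,0),$$

*or one of the following rows applies on a subinterval. Here $c\ne0$ and $(q_1,q_2)\neq(0,0)$ are constants.*

| | Condition on the metric | Fields |
|---|---|---|
| A | $\mu N^2$ is constant | $(m,n)\ge(1,0)$ |
| B | $\mu B^2$ is constant | $(m,n)\ge(3,0)$ |
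| C | $\partial_\zeta\ln(\lvert\mu\rvert B^2)$ is constant | $(m,n)\ge(4,0)$ |
| D | $\lvert\mu\rvert N^2-c^2N^2/B^2=(q_1\zeta+q_2)^2$ | $(m,n)\ge(4,0)$ |
| E | $\lvert\mu\rvert N^2+c^2N^2/B^2=(q_1\zeta+q_2)^2$ | $(m,n)\ge(1,3)$ |

*Proof.* Multiply (6) by $\operatorname{sgn}\mu$ and put $\ell=\lambda\operatorname{sgn}\mu$. The equation then says that $\phi$ pulls back a flat metric with $m$ plus signs and $n$ minus signs to

$$H=(|\mu|-\ell)N^2dt^2+\ell B^2\delta,\qquad \delta=d\zeta^2+dx^2+dy^2. \tag{14}$$

*Sufficiency.* Section IV gives the three main cases, unless $\mu N^2$ is constant, which is row A. The rows are realized as follows.

- In row A take $\ell=0$ and $\phi=N\sqrt{|\mu|}\,t$. Then $\Box\phi=0$, and $V_0$ is constant by (8).
- In row B take $\ell=|\mu|$ and $\phi=F(\zeta,x,y)$, where $F=B\sqrt{|\mu|}$ is constant.
- In row C, unless row B applies, use (13) with $k^2=2(\partial_\zeta\ln F)^2$. Then $\chi'=0$, and $\chi$ can be dropped.
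- In rows D and E take $\ell=\pm c^2/B^2$. Then $H=(q_1\zeta+q_2)^2dt^2\pm c^2\delta$ is flat, and its Cartesian coordinates serve as fields.

In each case the Lemma supplies the potential.

*Necessity.* Shrink the open set to a coordinate box on which $\ell\equiv0$, or $\ell\equiv|\mu|$, or $\ell$ avoids both values. The numbers of positive and negative directions of $H$ are

$$\begin{array}{c|ccccc}&\ell<0&\ell=0&0<\ell<|\mu|&\ell=|\mu|&\ell>|\mu|\\ \hline \text{signature}&(1,3)&(1,0)&(4,0)&(3,0)&(3,1)\end{array}$$

They cannot exceed $(m,n)$, so $m\ge1$. If none of the three main cases holds, we are left with

$$n=0,\ m\le4,\qquad\text{or}\qquad m=1,\ n\le3. \tag{15}$$

First, let $\ell\equiv0$. The vector $\partial_t\phi$ has positive norm, and the spatial derivatives of $\phi$ are null and orthogonal to it. Under (15) its orthogonal complement is definite, so these derivatives vanish. Hence $|\mu|N^2$, the squared norm of $\partial_t\phi$, does not depend on $z$. This is row A.

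Next, let $\ell\equiv|\mu|$. Then $n=0$ and $m$ is 3 or 4. A time slice of $\phi$ isometrically immerses

$$d\sigma^2+F^2(dx^2+dy^2),\qquad d\sigma=F\,d\zeta,$$

in Euclidean $\mathbb R^m$. The curvature operator of this metric has eigenvalues $-F_\sigma^2/F^2$ and, twice, $-F_{\sigma\sigma}/F$. For $m=3$ they vanish, which gives row B. For $m=4$ the Gauss equation makes them $k_1k_2$, $k_1k_3$, $k_2k_3$, where the $k_i$ are the principal curvatures. Their product is then nonnegative. Since it equals $-F_\sigma^2F_{\sigma\sigma}^2/F^4$, we get $F_\sigma F_{\sigma\sigma}=0$. So $F_\sigma=\partial_\zeta\ln F$ is constant, which is row C.

Finally, let $H$ be nondegenerate. By (15), $(m,n)$ is $(4,0)$ or $(1,3)$. Thus $\phi$ is a local isometry and $H$ is flat. Write

$$H=P^{-2}\hat H,\qquad \hat H=\varepsilon\delta+Q^2dt^2,\qquad\varepsilon=\operatorname{sgn}\ell,\qquad P,Q>0.$$

Comparison with (14) gives, with $K=B/N$,

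$$F^2P^2-K^2Q^2=\varepsilon. \tag{16}$$

Let $i,j$ run over $\zeta,x,y$. Up to symmetries, the only curvature components of $\hat H$ are $\hat R_{itjt}=-QQ_{ij}$. Flatness of $H$ means that this curvature is the Kulkarni–Nomizu product of $\hat H$ with

$$A=-P^{-1}\hat\nabla^2P+\tfrac12P^{-2}\,|dP|^2_{\hat H}\,\hat H.$$

The purely spatial components give $A_{ij}=0$. Those with one time index give $A_{it}=0$, that is, $P_{it}=Q_iP_t/Q$. Those with two give $Q_{ij}\propto\delta_{ij}$. Therefore

$$P_t=\theta(t)\,Q,\qquad 2PP_{ij}=\Big(\sum_kP_k^2+\varepsilon\theta^2\Big)\delta_{ij},\qquad Q_{ij}\propto\delta_{ij}. \tag{17}$$

A function on a box in $\mathbb R^3$ with pure trace Hessian is a multiple of $\zeta^2+x^2+y^2$ plus an affine function. So at fixed $t$ and $\zeta$, equation (16) is a polynomial identity in $x,y$:

$$(FP-KQ)(FP+KQ)=\varepsilon.$$

Both factors must be constant. Hence $P$ and $Q$ do not depend on $x,y$, and so they are affine in $\zeta$. Equation (17) now gives $P_\zeta^2+\varepsilon\theta^2=0$.

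If $\theta\equiv0$, then $P$ is a constant $1/c$, and (16) is row D or row E. Otherwise, on an interval where $\theta\ne0$, define $\tau$ by $d\tau=\theta\,dt$, so that $P_\tau=Q$. Differentiating (16) gives

$$P_{\tau\tau}=fP,\qquad f=F^2/K^2=|\mu|N^2.$$

The three functions $P$, $fP=P_{\tau\tau}$ and $f^2P=P_{\tau\tau\tau\tau}$ are affine in $\zeta$. At fixed $\tau$ they are therefore linearly dependent. Since $P>0$, the continuous function $f(z)$ satisfies a nontrivial polynomial equation with constant coefficients. It is constant, which is row A. ∎

We now apply this to the solution (4).

**Corollary.** *The slab is sourced by $n_+$ scalars and $n_-$ phantoms if and only if*

$$(n_+,n_-)\ge(1,2),\qquad(n_+,n_-)\ge(4,1)\qquad\text{or}\qquad(n_+,n_-)\ge(0,5). \tag{18}$$

*Every other pair fails on every nonempty open subset of the slab.*

*Proof.* Only the five rows remain to be excluded. Put $\Pi=|\mu|N^2=2a^2w^3(w+2)/b^2$, and note that $\partial_\zeta=(a/b)w^2e^w\partial_w$.

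Row A fails because $\Pi$ is not constant. Since $|\mu|B^2=\Pi e^{2w}$, the quantity in row C is $(a/b)w^2e^w(2+\Pi_w/\Pi)$. This is not constant, because $e^w$ is not rational, so rows B and C fail.

In rows D and E, the function $Y=\Pi\mp c^2e^{-2w}$ would satisfy $Y_\zeta^2=4q_1^2Y$, that is,

$$(a/b)^2w^4e^{2w}\big(\Pi_w\pm2c^2e^{-2w}\big)^2=4q_1^2\big(\Pi\mp c^2e^{-2w}\big).$$

The functions $e^{2w},1,e^{-2w}$ are linearly independent over the polynomials. The coefficient of $e^{2w}$ is $(a/b)^2w^4\Pi_w^2\not\equiv0$, a contradiction. ∎

## VI. Regular sources of Taub space

When the slab is reflected at $z=0$, a thin wall appears there [1]. To avoid this, call (1) a *regular source* if $N$ and $B$ are smooth, positive and even on $\mathbb R$, and

$$N=N_0(|z|+z_1)^{-1/3},\qquad B=B_0(|z|+z_1)^{2/3}\qquad\text{for large }|z|. \tag{19}$$

The exterior is then exactly Taub space. The first equation of (7), and its spacelike analogue, give $\dot z^2\le C(1+|z|)^{2/3}$. Hence every regular source is geodesically complete.

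**Theorem 2.**

*(a) Every regular source is sourced on all of $\mathbb R^4$ by four scalars and one phantom, with a smooth potential on $\mathbb R^5$. For some regular sources, three scalars and one phantom do not suffice.*

*(b) No regular source is sourced by scalars alone, or by a single real field of either sign.*

*(c) Some regular sources are produced by one complex phantom that vanishes outside a slab, with a $C^1$ potential that is smooth away from the origin.*

*Proof.* (a) Use (12). Since $\mu$ and $\Delta$ have compact support, one value of $c$ works on the whole line. In the exterior, $\kappa^2S'^2$ is proportional to $(|z|+z_1)^{-4}$, while $\lambda$ is proportional to $(|z|+z_1)^{-4/3}$. So one value of $\kappa$ also works everywhere. Moreover $\chi'\sim c/B$ is not integrable, so $\chi$ maps $\mathbb R$ diffeomorphically onto $\mathbb R$. Thus (9) is smooth on $\mathbb R^5$. For the second claim, choose $N$ and $B$ to agree with the slab on a subinterval, and apply the Corollary.

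(b) Equations (3) and (19) give

$$\int_{-\infty}^\infty NB^2\mu\,dz=-2N_0B_0^2<0,$$

so $\mu<0$ somewhere. Without phantoms, (6) would require $\mu\ge\lambda\ge0$.

For a single field the tensor (6) has rank at most one, which forces $\lambda=0$. Then $\pm\phi_t^2=\mu N^2$ and $\phi_t\phi_z=0$. On a maximal interval where $\mu\ne0$ we have $\phi_z=0$, so $\mu N^2$ is a nonzero constant. But this interval is bounded and $\mu$ vanishes at its ends, a contradiction.

(c) Take $\Psi=s\,e^{i\omega t}$ and $\lambda=0$. Equation (6) becomes $\mu N^2=-\omega^2s^2$ and $\Delta=-s'^2$. Define $\xi$ by $dz=NB^2d\xi$, and put

$$\beta=\ln B,\qquad u=\ln(B/N),\qquad \Gamma=3\beta_\xi-2u_\xi.$$

By (3) and $\mu+\Delta=2(V_0+p_z)$, the two equations are equivalent to

$$u_{\xi\xi}=\omega^2s^2e^{4\beta},\qquad \beta_{\xi\xi}=\beta_\xi\Gamma+\tfrac12(u_{\xi\xi}+s_\xi^2). \tag{20}$$

Prescribe $s=\alpha j(\xi)$, where $j=\exp[-1/(1-\xi^2)]$ for $|\xi|<1$ and $j=0$ elsewhere. Solve (20) with zero initial data at $\xi=0$. For small $\alpha$ the solution exists on $[-1,1]$, is even, and depends smoothly on $(\alpha,\omega)$. It satisfies

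$$(e^{-3\beta}\Gamma)_\xi=\tfrac12\big(3s_\xi^2e^{-3\beta}-\omega^2s^2e^{\beta}\big).$$

Consequently $\Gamma(1)=0$ whenever

$$\int_0^1\big(3j_\xi^2e^{-3\beta}-\omega^2j^2e^{\beta}\big)d\xi=0.$$

At $\alpha=0$ we have $\beta=0$, and this equation has the simple root $\omega^2=3\int j_\xi^2/\int j^2$. By the implicit function theorem it has a root for every small $\alpha>0$.

For $\xi\ge1$ the solution then continues with $u_\xi=u_1>0$ constant and $\beta_\xi=2u_1/3$. Since $NB^2\propto e^{u_1\xi}$, this is (19).

Inside, $V_0$ is smooth and even in $\xi$. It is therefore a smooth function of $\xi^2=1+1/\ln(s/\alpha)$. This defines $V(s)$, which we extend smoothly beyond the largest value of $s$. Equation (8) gives

$$-\frac{dV}{ds}=\Box s+\frac{\omega^2s}{N^2}$$

for $0<|\xi|<1$, and at $\xi=0$ by continuity. This is the phantom equation. Both $V$ and $dV/ds$ tend to zero as $s\to0$. Hence $V(|\Psi|)$ is $C^1$, and the equation holds in the exterior as well. ∎

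## VII. Spacetimes without symmetry

Lastly, we ask how many fields an arbitrary metric needs.

**Theorem 3.** *Let $o$ be a point of a four-dimensional spacetime $g$.*

*(a) If $g$ is real analytic, every pair with $n_++n_-=9$ and $n_\pm\ge1$ sources it near $o$.*

*(b) There are an integer $k$ and a proper algebraic set $\mathcal Z$ of $k$-jets of metrics with the following property. If $g$ is smooth and its $k$-jet at $o$ lies outside $\mathcal Z$, then eight or fewer fields, of any signs, cannot source it near $o$.*

*Proof of (a).* Choose coordinates $x^\alpha$ centred and orthonormal at $o$. Put $x=\epsilon y$ and $\phi=\epsilon f(y)$. By the Lemma, it suffices to find, for some $\epsilon\ne0$, an immersion $f$ and a function $\lambda$ with

$$f_\alpha\cdot f_\beta=h_{\alpha\beta},\qquad h_{\alpha\beta}=R_{\alpha\beta}(\epsilon y)+\lambda(y)\,g_{\alpha\beta}(\epsilon y). \tag{21}$$

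We recall Janet's reduction, which applies to any $h$ in any dimension. Split the coordinates as $(y^i,r)$. Suppose that on $\Sigma=\{r=0\}$ we have $f_i\cdot f_j=h_{ij}$ and

$$f_r\cdot f_r=h_{rr},\qquad f_r\cdot f_i=h_{ir},\qquad f_r\cdot f_{ij}=\tfrac12(\partial_ih_{jr}+\partial_jh_{ir}-\partial_rh_{ij}). \tag{22}$$

Suppose also that near $\Sigma$

$$\begin{aligned}f_{rr}\cdot f_r&=\tfrac12\partial_rh_{rr},\qquad f_{rr}\cdot f_i=\partial_rh_{ir}-\tfrac12\partial_ih_{rr},\\ f_{rr}\cdot f_{ij}&=f_{ri}\cdot f_{rj}-\tfrac12\big(\partial_r^2h_{ij}+\partial_i\partial_jh_{rr}-\partial_r\partial_ih_{jr}-\partial_r\partial_jh_{ir}\big).\end{aligned} \tag{23}$$

Then the error $\mathcal E=df\cdot df-h$ has $\mathcal E=0$ and $\partial_r\mathcal E_{ij}=0$ on $\Sigma$. Equations (23) give in turn $\partial_r\mathcal E_{rr}=0$, $\partial_r\mathcal E_{ir}=0$ and $\partial_r^2\mathcal E_{ij}=0$. Hence $\mathcal E=0$.

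*Step 1: perturbing a free map.* Call a map free if its first and second derivatives are linearly independent at the origin. Let $f^0$ be analytic and free, and let $h^\epsilon$ be an analytic family with $h^0=df^0\cdot df^0$. We claim that, near the origin, $f^0$ extends to an analytic family $f^\epsilon$ inducing $h^\epsilon$.

We use induction on the number of variables, the case of none being trivial. Induction gives $f^\epsilon$ on $\Sigma$. The vectors $f^0_r,f^0_i,f^0_{ij}$ are independent, so the implicit function theorem solves (22) for $f^\epsilon_r$, with value $f^0_r$ at $\epsilon=0$.

Complete these vectors to a basis by constant vectors $e$, and add to (23) the equations $f_{rr}\cdot e=f^0_{rr}\cdot e$. The resulting system can be solved for $f_{rr}$. The Cauchy–Kovalevskaya theorem, with $\epsilon$ as an extra variable, gives $f^\epsilon$. By uniqueness it equals $f^0$ at $\epsilon=0$.

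*Step 2: a flat model.* We may assume $n_+\ge3$. Otherwise reverse $\eta$ and replace $\mathrm{Ric}$ by $-\mathrm{Ric}$, of which only analyticity is used. Take $r$ spacelike. Choose $\lambda_0$ so large that the constant tensor $h^0=\mathrm{Ric}(o)+\lambda_0g(o)$ and its restriction to $\Sigma$ are both Lorentzian.

Choose six covectors $l_a$ on $\Sigma$, non-null for $h^0|_\Sigma$, whose squares form a basis of quadratic forms. Write $g(o)|_\Sigma=\sum\gamma_al_a^2$, numbered so that $\gamma_1\ne0$. Identify $(\Sigma,h^0)$ with a linear subspace of field space. Its complement has an orthonormal basis $e_1,\dots,e_6$ with $e_1\cdot e_1=1$.

For each $a$ in turn, bend the coordinate axis dual to $l_a$ into a unit speed circle or hyperbola in the plane of that axis and $e_a$, leaving the orthogonal directions fixed. The composition is an analytic isometric immersion $f^0$ of $\Sigma$ with

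$$f^0_{ij}(0)=\sum_a\kappa_a\,l_{ai}l_{aj}\,e_a,$$

where the $\kappa_a\ne0$ are arbitrary. So $f^0$ is free. At the origin define $\nu$ by $\nu\cdot f^0_i=0$ and $\nu\cdot f^0_{ij}=-\frac12g_{ij}$. Then

$$\nu\cdot\nu=\tfrac14\sum_a(e_a\cdot e_a)\,\gamma_a^2/\kappa_a^2,$$

which is positive if $\kappa_1$ is small enough.

*Step 3: leaving $\Sigma$.* On $\Sigma$ set $\lambda=\lambda_0$, and take $f=f^\epsilon$ from Step 1. Now (22) consists of ten equations for the ten unknowns $(f_r,\lambda_r)$.

At $\epsilon=0$, $y=0$, its linear equations give $f_r=T+\lambda_r\nu$, where $T$ is the tangent vector with $T\cdot f^0_i=h^0_{ir}$. The remaining equation is

$$\lambda_r^2\,\nu\cdot\nu=h^0_{rr}-T\cdot T.$$

The right side is positive, because $h^0$ and its restriction each have exactly one negative direction. So there is a real root $\lambda_r\ne0$.

A vector $(X,\Lambda)$ in the kernel of the Jacobian of (22) satisfies

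$$X\cdot f_r=0,\qquad X\cdot f^0_i=0,\qquad X\cdot f^0_{ij}+\tfrac12\Lambda g_{ij}=0. \tag{24}$$

The last two equations give $X=\Lambda\nu$. The first then gives $\Lambda\lambda_r\,\nu\cdot\nu=0$, so the kernel is trivial. Hence (22) has an analytic solution near $\epsilon=0$, $y=0$.

The same invertible matrix (24) multiplies $(f_{rr},\lambda_{rr})$ in (23). The Cauchy–Kovalevskaya theorem therefore solves (21) for all small $\epsilon$. Since $h$ is nondegenerate near the origin, $f$ is an immersion. ∎

*Proof of (b).* Suppose eight fields source $g$ near $o$; fewer can be padded with constants. The points near which $d\phi$ has constant rank are dense. At such a point choose harmonic coordinates with $g^{00}\neq0$.

In these coordinates, (5) expresses $\partial_0^2g$ and $\partial_0^2\phi$ rationally through the other derivatives of order at most two, $v=V(\phi)$ and $W=\Box\phi$. Thus the $k$-jet of $g$ is a rational function of the $k$-jets of $v$, of $W$ and of the Cauchy data. The Cauchy data depend on three variables and contribute $O(k^3)$ numbers.

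If $d\phi$ has rank four, (8) expresses four components of $W$ rationally through the other four, $dv$ and $d\phi$. Five functions of four variables remain. If the rank is smaller, $v$ and $W$ are functions of at most three of the fields, and contribute only $O(k^3)$ numbers. Returning to the original coordinates requires the $(k+1)$-jets of four more functions.

A function of four variables has $k^4/24+O(k^3)$ Taylor coefficients up to order $k$. There are finitely many choices of signs, rank and nonzero minor of $d\phi$. So the $k$-jet of $g$ lies in the image of one of finitely many fixed rational maps, each with at most $9k^4/24+O(k^3)$ parameters.

The space of all $k$-jets of metrics has dimension $10k^4/24+O(k^3)$. For large $k$ these images therefore lie in a proper algebraic set $\mathcal Z$. By continuity the jet at $o$ lies in $\mathcal Z$ too. ∎

Every jet belongs to a polynomial metric, so nine is optimal within the analytic class as well.

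## VIII. Conclusions and discussions

We have determined every combination of canonical scalars and phantoms that can make up the plane symmetric slab of [1,5]. The smallest consists of three real fields, with the explicit potential (11). A single phantom needs exactly four ordinary scalars beside it, and a source made only of phantoms needs five. Theorem 1 gives the complete local answer for all static plane symmetric perfect fluids with $\rho+p\ne0$, and Theorem 3 gives the optimal local number, nine, for general analytic metrics.

These sources differ dynamically from the fluid. Read as a barotropic fluid, the slab has $dp/d\rho=-(w+2)/(3w+4)<0$, whereas the matter equations (5) are wave equations with the light cone as characteristic cone. This does not imply stability, which we have not studied.

The potentials are reconstructed from the metric and are not derived from a microscopic theory. In Theorem 2(a) the fields vary outside the slab, although their stress vanishes there. In Theorem 2(c) the field itself vanishes outside, but the potential is not $C^2$ at the origin. The least number of fields that gives a regular source of Taub space with a smooth potential is thus between two and five, and we leave its exact value open.
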